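\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{A short proof of the analyticity of traveling water waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chen, Li and Wang: in a steady water flow over a flat bed with H\"older continuous vorticity function and no stagnation, the free surface and all other streamlines are real analytic. We show that the horizontal translates of the flow solve a holomorphic ordinary differential equation in a Banach space, so that no estimate of higher derivatives is needed. The argument also applies to capillary-gravity waves, and the Gevrey regularity of the stream function then follows from the Cauchy--Kovalevskaya theorem. Neither periodicity nor decay is assumed.
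\end{abstract}

\section{Introduction}

Steady water waves with vorticity have received much attention since Constantin and Strauss \cite{CS} constructed such waves of large amplitude. Away from stagnation their streamlines are analytic curves, although the velocity field may have only finite smoothness. This paper gives a simple explanation of that fact.

For irrotational waves the analyticity of the profile is due to Lewy \cite{Le}. For a vorticity function of class $C^{1,\mu}$, Constantin and Escher \cite{CE} used horizontal translations and the implicit function theorem to prove that the streamlines below the surface are analytic. For the surface itself they relied on \cite{KNS} and required an analytic vorticity function. Chen, Li and Wang \cite{CLW} removed this requirement. They treated H\"older continuous vorticity functions, with or without surface tension, and also obtained Gevrey regularity of the stream function. Their method is to differentiate the equations $m$ times horizontally and to bound the result by induction on $m$, using Schauder estimates and combinatorial lemmas on products. The same scheme was carried over to stratified waves in \cite{Wa}, and to weak solutions with integrable vorticity function by Escher and Matioc \cite{EM} and by Matioc and Matioc \cite{MM}. Koch and Nadirashvili \cite{KN} obtained local results for bounded velocity fields from a general theory of partial analyticity, which rests on complexifying the equations and on singular integral estimates.

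We prove the theorems of \cite{CLW} by a different argument. Let $h$ be the height function of the flow. One cannot apply the inverse function theorem to the water wave problem itself, since $h_q$ lies in the kernel of its linearization. Consider instead the problem in which the \emph{speed} of the fluid on the surface is prescribed. Its linearization is invertible by the maximum principle, so locally $h$ is a holomorphic function of the surface speed. By Bernoulli's law the square of this speed is $Q-2gh$. Hence the profile $\eta\in C^{1,\nu}$ determines $h\in C^{2,\nu}$ holomorphically, and with it the slope $\eta'\in C^{1,\nu}$. In other words $\eta'=\mathcal N(\eta)$, where $\mathcal N$ is a holomorphic vector field on a ball of $C^{1,\nu}(\R)$. The translates $\eta(\cdot+t)$ form an integral curve of $\mathcal N$, and are therefore analytic in $t$.

The equations are thus linearized only once. There is no preliminary proof of smoothness and no induction on the order of derivatives. Only textbook results are used, and they are stated in Subsection \ref{facts}. We consider classical solutions, as in \cite{CLW}, and make no claim about the weak solutions of \cite{EM,MM,KN}.

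Several ingredients have antecedents. Obtaining analyticity from an invariance and the implicit function theorem is the parameter trick of \cite{An,KLM,CE}. Serfati \cite{Se} and Shnirelman \cite{Sh} derived the analyticity of particle paths of the time-dependent Euler equations from holomorphic differential equations in Banach spaces. Inverting a tangential operator in the capillary boundary condition is a device of \cite{MM}. The Cauchy--Kovalevskaya theorem is used in \cite{KN} to pass from tangential to full analyticity, and we add a truncation to reach the Gevrey classes. The step that we have not found in the literature is the use of Bernoulli's law to turn horizontal translation into an autonomous differential equation without loss of derivatives.

Section \ref{sec2} contains the equations and the statements. The analyticity of the streamlines is proved in Section \ref{sec3}. Section \ref{sec4} deals with Gevrey regularity and Section \ref{sec5} with surface tension.

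\section{Preliminaries and main results}\label{sec2}

\subsection{The governing equations}

In a frame moving with the wave, the fluid fills
\[
\Omega=\{(x,y)\in\R^2:\ -d<y<\eta(x)\}
\]
and has velocity $(\psi_y,-\psi_x)$. The stream function $\psi$ satisfies (see \cite{CS})
\begin{subequations}\label{psi}
\begin{align}
\Delta\psi&=-\gamma(-\psi)&&\text{in }\Omega,\label{psi1}\\
|\nabla\psi|^2+2g(y+d)&=Q&&\text{on }y=\eta(x),\label{psi2}\\
\psi&=0&&\text{on }y=\eta(x),\\
\psi&=-p_0&&\text{on }y=-d.
\end{align}
\end{subequations}
Here $\gamma$ is the vorticity function, $g$ is the acceleration of gravity, $Q$ is a constant and $p_0<0$ is the relative mass flux. The streamlines are the level sets of $\psi$. We exclude stagnation by assuming that, for some $\delta>0$,
\begin{equation}\label{nostag}
\psi_y\le-\delta\quad\text{in }\bar\Omega .
\end{equation}

\subsection{Statement of the main results}

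As in \cite{CLW}, $C^{j,\mu}$ is the Banach space of functions whose derivatives up to order $j$ are bounded and uniformly H\"older continuous with exponent $\mu\in(0,1)$. Its norm is $\norm{\cdot}_{j,\mu}$, and $\norm{\cdot}_0$ is the supremum norm.

\begin{definition}
Let $W\subset\R^N$ be open and $s\ge1$. A function $f\in C^\infty(\bar W)$ is in the Gevrey class $G^s(\bar W)$ if on each compact subset of $\bar W$ there is a constant $C$ with $|\p^\alpha f|\le C^{|\alpha|+1}(|\alpha|!)^s$ for all $\alpha$. The case $s=1$ is real analyticity.
\end{definition}

\begin{theorem}\label{th1}
Let $\gamma\in C^{0,\mu}([p_0,0])$, and let $\psi\in C^{2,\mu}(\bar\Omega)$ satisfy \eqref{psi} and \eqref{nostag}. Then every streamline, the free surface included, is the graph of a real-analytic function.
\end{theorem}

\begin{theorem}\label{th2}
If moreover $\gamma\in G^s([p_0,0])$ for some $s\ge1$, then $\psi\in G^s(\bar\Omega)$.
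\end{theorem}

\begin{remark}
These are Theorems 2.2 and 2.4 of \cite{CLW}, where they are stated for $\psi\in C^{3,\mu}(\bar\Omega)$. Their counterpart with surface tension is Theorem \ref{th3} below.
\end{remark}

\subsection{Reformulation}

By \eqref{nostag}, the relation $\psi(q,h(q,p)-d)=-p$ defines the height function $h$ on the closure of the strip $R=\R\times(p_0,0)$. The streamlines are the graphs of $h(\cdot,p)-d$, and $p=0$ gives the free surface. We have $h_q=-\psi_x/\psi_y$ and $h_p=-1/\psi_y$. So $h$ is bounded and Lipschitz, and one more differentiation shows that
\begin{equation}\label{hreg}
h\in C^{2,\mu}(\bar R),\qquad \inf_{\bar R} h_p>0 .
\end{equation}
For a function $u$ on $\bar R$ put
\[
E(u)=(1+u_q^2)u_{pp}-2u_pu_qu_{pq}+u_p^2u_{qq}+\gamma(p)u_p^3,
\qquad
S(u)=\frac{1+u_q^2}{u_p^2}\bigg|_{p=0}.
\]
The chain rule gives $E(h)=h_p^3\,(\Delta\psi+\gamma(-\psi))$, and $S(h)=|\nabla\psi|^2$ on the surface. Thus \eqref{psi} becomes
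\begin{equation}\label{heq}
E(h)=0,\qquad S(h)=Q-2gh(\cdot,0),\qquad h(\cdot,p_0)=0 .
\end{equation}

\subsection{Notation and standard facts}\label{facts}

Fix $\nu\in(0,\mu)$. We work in the spaces of complex-valued functions
\[
X=\{v\in C^{2,\nu}(\bar R):\ v(\cdot,p_0)=0\},\qquad Y=C^{0,\nu}(\bar R)\times C^{1,\nu}(\R).
\]
The translates of $h$ are denoted by
\[
H(t)(q,p)=h(q+t,p),\qquad t\in\R .
\]
The curve $H:\R\to X$ is continuous, since $\min(|t|,\ell)^\mu\le|t|^{\mu-\nu}\ell^{\nu}$ for $\ell\ge0$ gives $\norm{H(t)-h}_{2,\nu}\le C|t|^{\mu-\nu}$ for $|t|\le1$. This is the only reason for lowering the exponent.

H\"older spaces are Banach algebras. Hence $E:X\to C^{0,\nu}(\bar R)$ is a continuous polynomial map. Expanding $1/u_p$ in a geometric series about $1/h_p$ shows that $S$ is holomorphic near $h\in X$, with values in $C^{1,\nu}(\R)$.

We use the following classical results. The last one is needed only in Section \ref{sec4}.

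\medskip\noindent
(I) \emph{Inverse functions and differential equations} \cite[Chapter X]{Di}. A holomorphic map between complex Banach spaces whose derivative at a point is invertible has a holomorphic local inverse there. If $G$ is a holomorphic vector field near a point $w_0$ of such a space, then $w'=G(w)$, $w(0)=w_0$ has a holomorphic solution in a disc about $0$. Any solution for real $t$ agrees with it near $0$.

\medskip\noindent
(II) \emph{Schauder estimates.} Let
\begin{equation}\label{LB}
Lv=a_{11}v_{qq}+2a_{12}v_{qp}+a_{22}v_{pp}+b_1v_q+b_2v_p,\qquad
Bv=(\beta_1v_q+\beta_2v_p)|_{p=0},
\end{equation}
with real coefficients $a_{ij},b_i\in C^{0,\nu}(\bar R)$ and $\beta_i\in C^{1,\nu}(\R)$. Assume that $(a_{ij})$ is uniformly positive definite and $\inf\beta_2>0$. Then
\[
\norm v_{2,\nu}\le C\big(\norm v_0+\norm{Lv}_{0,\nu}+\norm{Bv}_{1,\nu}\big),\qquad v\in X,
\]
and the same holds with $\norm{v(\cdot,0)}_{2,\nu}$ in place of $\norm{Bv}_{1,\nu}$. The constant depends only on $\nu$, $p_0$, the norms of the coefficients and the two lower bounds. These are the local estimates \cite[Theorem 6.2, Corollary 6.7, Lemma 6.29]{GT}, applied on discs and half-discs of a fixed size.

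\medskip\noindent
(III) \emph{Method of continuity} \cite[Theorem 5.2]{GT}. Let $T_0,T_1$ be bounded operators between two Banach spaces, with $\norm v\le C\norm{(1-\theta)T_0v+\theta T_1v}$ for all $v$ and all $\theta\in[0,1]$. If $T_1$ is onto, so is $T_0$.

\medskip\noindent
(IV) \emph{Cauchy--Kovalevskaya theorem} \cite[Chapter 3]{Jo}. Let $c_1(x),c_2(x),c_3(x),m(x)$ and $f(x,\Phi)$ be holomorphic and bounded by $A$ for $|x|<r$, $|\Phi|<1$. Then
\[
\Phi_{zz}=c_1\Phi_{xx}+c_2\Phi_{xz}+c_3\Phi_z+f(x,\Phi),\qquad \Phi(x,0)=0,\quad\Phi_z(x,0)=m(x)
\]
has a holomorphic solution with $|\Phi|<1$ for $|x|,|z|<\rho$. The radius $\rho>0$ depends only on $r$ and $A$, because the majorant problem does.

\section{Analyticity of the streamlines}\label{sec3}

Theorem \ref{th1} is a consequence of the following statement.

\begin{proposition}\label{prop}
Let $\gamma\in C^{0,\mu}([p_0,0])$, and let $h$ satisfy \eqref{hreg} and \eqref{heq}. Then for some $r>0$ the curve $H|_{(-r,r)}$ extends to a bounded holomorphic map from $\{t\in\C:|t|<r\}$ to $X$.
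\end{proposition}

Indeed, evaluation at a point $(q,p)\in\bar R$ is a bounded linear functional on $X$. So $t\mapsto h(q+t,p)$ is analytic near $0$ for every $(q,p)$, which is Theorem \ref{th1}. Cauchy's inequalities also give
\begin{equation}\label{cauchy}
\norm{\p_q^nh}_{2,\nu}=\norm{H^{(n)}(0)}_{2,\nu}\le C\,n!\,r^{-n},\qquad n\ge0 .
\end{equation}

We need two lemmas. The first contains the idea of the proof.

\begin{lemma}\label{ode}
Let $F,V$ be holomorphic maps from a neighborhood of $h$ in $X$ to $Y$. Suppose that $F'(h):X\to Y$ is invertible and that, for small real $t$,
\begin{equation}\label{int}
F(H(t))=F(h)+\int_0^tV(H(\tau))\,d\tau .
\end{equation}
Then the conclusion of Proposition \ref{prop} holds.
\end{lemma}

\begin{proof}
Let $F^{-1}$ be the holomorphic local inverse given by (I), and put $w(t)=F(H(t))$. As $H$ is continuous, $H(t)=F^{-1}(w(t))$ for small real $t$. By \eqref{int}, $w$ is of class $C^1$ and
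\[
w'=(V\circ F^{-1})(w).
\]
The right-hand side is a holomorphic vector field on a ball of $Y$. By (I), $w$ extends holomorphically to a disc about $0$. On a smaller disc $F^{-1}\circ w$ is the required extension.
\end{proof}

The second lemma is the unique solvability of the oblique derivative problem in a strip. It is standard, but we prove it at the end of the section because the domain is unbounded.

\begin{lemma}\label{lin}
For $L$ and $B$ as in {\rm(II)}, the operator $(L,B):X\to Y$ is invertible.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
For $u\in X$ near $h$ define
\[
F(u)=\big(E(u),\,-S(u)\big),\qquad V(u)=\big(0,\ 2g\,u_q(\cdot,0)\big).
\]
The map $F$ is holomorphic. The map $V$ is linear and bounded from $X$ to $Y$, since $u_q(\cdot,0)\in C^{1,\nu}(\R)$ for $u\in X$.

The equations \eqref{heq} are invariant under translations in $q$, so
\[
F(H(t))=\big(0,\ 2g\,h(\cdot+t,0)-Q\big).
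\]
Hence \eqref{int} holds at each point, by the fundamental theorem of calculus. It holds in $Y$ because the integrand is continuous in $Y$.

Finally $F'(h)=(L,B)$, where
\begin{align*}
Lv={}&h_p^2v_{qq}-2h_ph_qv_{qp}+(1+h_q^2)v_{pp}\\
&+2(h_qh_{pp}-h_ph_{pq})v_q+(2h_ph_{qq}-2h_qh_{pq}+3\gamma h_p^2)v_p,\\
Bv={}&\Big(-\frac{2h_q}{h_p^2}\,v_q+\frac{2(1+h_q^2)}{h_p^3}\,v_p\Big)\Big|_{p=0}.
\end{align*}
These operators have the form \eqref{LB}. By \eqref{hreg} their coefficients have the required regularity, the matrix $(a_{ij})$ is bounded with $a_{22}\ge1$ and determinant $h_p^2\ge\inf h_p^2>0$, and $\inf\beta_2>0$. So $F'(h)$ is invertible by Lemma \ref{lin}, and Lemma \ref{ode} applies.
\end{proof}

\begin{remark}
The estimate \eqref{cauchy} also holds with $\mu$ in place of $\nu$, which is \cite[Proposition 3.1]{CLW}. Indeed $F$ and $V$ are holomorphic, and $F'(h)$ is invertible, in the spaces with exponent $\mu$ as well. Solving the differential equation there gives a holomorphic curve in $C^{2,\mu}(\bar R)$. It coincides with $H$ by uniqueness in the spaces with exponent $\nu$.
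\end{remark}

\begin{proof}[Proof of Lemma \ref{lin}]
\emph{Step 1: a bound for $\norm v_0$.} The coefficients are real, so we may take $v\in X$ real. Let $\omega(p)=\Lambda(1-e^{-\lambda(p-p_0)})$. Choosing first $\lambda$ and then $\Lambda$ large, we have $L\omega\le-1$ and $B\omega\ge1$. Let $\chi(q)=\sqrt{1+q^2}$, and choose $K>\norm{L\chi}_0+\norm{B\chi}_0$. With $N=\norm{Lv}_0+\norm{Bv}_0$ and $\eps>0$, the function
\[
z=v-(N+K\eps)\,\omega-\eps\chi
\]
satisfies $Lz>0$ and $Bz<0$. It tends to $-\infty$ as $|q|\to\infty$, so it attains a maximum on $\bar R$. At an interior maximum we would have $Lz\le0$. At a maximum on $p=0$ we would have $z_q=0$ and $z_p\ge0$, so $Bz\ge0$. Thus the maximum lies on $p=p_0$, where $z<0$. Letting $\eps\to0$ and arguing likewise for $-v$, we get $\norm v_0\le\Lambda N$.

\emph{Step 2: reduction to the Laplacian.} Step 1 and (II) give
\begin{equation}\label{apriori}
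\norm v_X\le C\norm{(Lv,Bv)}_Y .
\end{equation}
The operators $(1-\theta)(L,B)+\theta(\Delta,\p_p|_{p=0})$, $0\le\theta\le1$, satisfy the assumptions of (II) uniformly in $\theta$. So they all obey \eqref{apriori} with one constant. By (III) it remains to solve, for $(f,\varphi)\in Y$,
\[
\Delta v=f,\qquad v_p(\cdot,0)=\varphi,\qquad v\in X .
\]

\emph{Step 3: the Laplacian.} If $(f,\varphi)=(a(p),b)e^{i\kappa q}$ with $\kappa\in\R$, take $v=c(p)e^{i\kappa q}$, where
\[
c''-\kappa^2c=a,\qquad c(p_0)=0,\qquad c'(0)=b .
\]
The last condition can be met by adding a multiple of $\sinh\kappa(p-p_0)$, or of $p-p_0$ if $\kappa=0$.

A general $(f,\varphi)\in Y$ is the locally uniform limit of a sequence, bounded in $Y$, of finite sums of such data. To see this, multiply by $\zeta(q/n)$, where $\zeta\in C_c^\infty(-1,1)$ equals $1$ near $0$. Extend the product with period $2n$ in $q$, and take a Fej\'er mean in $q$ within $1/n$ of it in the supremum norm. Fej\'er means are averages of translates, so they do not increase the norm of $Y$. By \eqref{apriori} the corresponding solutions are bounded in $X$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^2$ on compact subsets of $\bar R$, and the limit is a solution in $X$.
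\end{proof}

\section{Gevrey regularity of the stream function}\label{sec4}

Let $\gamma\in G^s([p_0,0])$, and fix $M\ge1$ with $\norm{\gamma^{(k)}}_0\le M^{k+1}(k!)^s$ for all $k$. The following uniform statement, together with Proposition \ref{prop}, implies Theorem \ref{th2}.

\begin{proposition}\label{gev}
Let $\psi$ satisfy \eqref{psi1} and \eqref{nostag}, and suppose that its height function satisfies \eqref{hreg} and the conclusion of Proposition \ref{prop}. Then $\psi\in C^\infty(\bar\Omega)$, and there is a constant $C$ such that $\norm{\p^\alpha\psi}_0\le C^{|\alpha|}(|\alpha|!)^s$ for all $\alpha\ne0$.
\end{proposition}

The derivatives of order $n$ at a point depend only on the Cauchy data along the streamline through that point and on a Taylor polynomial of $\gamma$. We may therefore estimate them by solving an analytic problem.

\begin{proof}
\emph{Step 1: smoothness.} By \eqref{cauchy}, $\p_q^jh\in C^2(\bar R)$ for all $j$. Suppose that $\p_q^jh\in C^k(\bar R)$ for all $j$, with $k\ge2$. Then $h_q,h_p,h_{qq},h_{qp}$ and all their $q$-derivatives are in $C^{k-1}$. The equation $E(h)=0$ expresses $h_{pp}$ as a smooth function of these four and of $p$, so the same is true of $h_{pp}$. Hence $\p_q^jh\in C^{k+1}(\bar R)$ for all $j$. Thus $h$ is smooth, and since $h_p>0$, so is $\psi$.

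\emph{Step 2: a Cauchy problem on a streamline.} Fix $(x_0,y_0)\in\bar\Omega$. All constants below are independent of this point. Put
\[
p_*=-\psi(x_0,y_0),\qquad \xi(x)=h(x_0+x,p_*)-d,\qquad m(x)=1/h_p(x_0+x,p_*).
\]
Evaluating $H(x)$ and its derivatives in $(q,p)$ at $(x_0,p_*)$ extends $\xi,\xi',\xi''$ and $1/m$ holomorphically to $|x|<r$. Decrease $r$ so that $H(x)$ stays close to $h$ in $X$. Then $\xi'$, $\xi''$, $(1+\xi'^2)^{-1}$ and $m$ are holomorphic and bounded by a constant $A$ in this disc.

The function $\phi(x,z)=-\psi(x_0+x,\xi(x)+z)-p_*$ is smooth up to $z=0$ on at least one side. By \eqref{psi1},
\begin{equation}\label{cp}
\begin{gathered}
(1+\xi'^2)\phi_{zz}-2\xi'\phi_{xz}+\phi_{xx}-\xi''\phi_z=\gamma(p_*+\phi),\\
\phi(x,0)=0,\qquad \phi_z(x,0)=m(x).
\end{gathered}
\end{equation}
Fix $n\ge1$. Differentiating \eqref{cp} and inducting on the number of $z$-derivatives, we see that the derivatives of $\phi$ of order at most $n$ at the origin are determined by $\xi$, $m$ and the polynomial
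\[
\gamma_n(w)=\sum_{k=0}^n\frac{\gamma^{(k)}(p_*)}{k!}\,w^k .
\]
So they agree with those of any holomorphic solution $\phi_n$ of \eqref{cp} with $\gamma_n(\phi_n)$ on the right-hand side.

\emph{Step 3: scaling.} Let $\eps=n^{1-s}/(2M)<1$. Since $k!\le n^k$ for $k\le n$,
\[
|\gamma_n(\eps w)|\le\sum_{k=0}^nM^{k+1}(k!)^{s-1}\eps^k\le M\sum_{k=0}^n2^{-k}\le2M,\qquad |w|\le1 .
\]
Writing $\phi_n(x,z)=\eps\Phi(x/\eps,z/\eps)$, we must solve
\begin{gather*}
(1+\xi'^2)\Phi_{zz}-2\xi'\Phi_{xz}+\Phi_{xx}-\eps\xi''\Phi_z=\eps\gamma_n(\eps\Phi),\\
\Phi(x,0)=0,\qquad\Phi_z(x,0)=m(\eps x),
\end{gather*}
where $\xi'$ and $\xi''$ are evaluated at $\eps x$. After division by $1+\xi'^2$, this problem satisfies the assumptions of (IV) with bounds independent of $n$. So $\phi_n$ exists and $|\phi_n|<1$ for $|x|,|z|<\rho\eps$, with $\rho$ independent of $n$.

Since $|\xi(x)-y_0|\le A|x|$, the function $\phi_n(x,y-\xi(x))$ is holomorphic and bounded by $1$ for $|x|,|y-y_0|<c\eps$, where $c=\min\{r,\rho/(1+A)\}$. By Step 2, its derivatives of order $n$ at $(0,y_0)$ are those of $-\psi$ at $(x_0,y_0)$. For $|\alpha|=n$, Cauchy's inequalities and $n^n\le e^nn!$ now give
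\[
|\p^\alpha\psi(x_0,y_0)|\le\frac{n!}{(c\eps)^n}
=\Big(\frac{2M}{c}\Big)^nn!\,n^{(s-1)n}
\le\Big(\frac{2Me^{s-1}}{c}\Big)^n(n!)^s .\qedhere
\]
\end{proof}

\section{Water waves with surface tension}\label{sec5}

With a coefficient of surface tension $\sigma>0$, Bernoulli's condition \eqref{psi2} becomes
\begin{equation}\label{cap}
|\nabla\psi|^2+2g(y+d)-2\sigma\frac{\eta_{xx}}{(1+\eta_x^2)^{3/2}}=Q\qquad\text{on }y=\eta(x).
\end{equation}

\begin{theorem}\label{th3}
Theorems \ref{th1} and \ref{th2} remain true when \eqref{psi2} is replaced by \eqref{cap}.
\end{theorem}

We use the Dirichlet version of Lemma \ref{lin}, proved below.

\begin{lemma}\label{dir}
For $L$ as in {\rm(II)}, the operator $v\mapsto(Lv,v(\cdot,0))$ is invertible from $X$ to $C^{0,\nu}(\bar R)\times C^{2,\nu}(\R)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th3}]
Proposition \ref{gev} does not involve Bernoulli's condition, so it suffices to verify the hypotheses of Lemma \ref{ode}. Condition \eqref{cap} reads $h_{qq}(\cdot,0)=J(h)$, where
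\[
J(u)=\frac1{2\sigma}\big(1+u_q(\cdot,0)^2\big)^{3/2}\big(S(u)+2gu(\cdot,0)-Q\big).
\]
Expanding the power in a binomial series about $1+h_q^2$ shows that $J$ is holomorphic near $h\in X$, with values in $C^{1,\nu}(\R)$. Take
\[
F(u)=\big(E(u),\ (u+u_q)(\cdot,0)\big),\qquad V(u)=\big(0,\ u_q(\cdot,0)+J(u)\big).
\]
Both maps are holomorphic with values in $Y$. We have
\[
F(H(t))=\big(0,(h+h_q)(\cdot+t,0)\big),\qquad V(H(t))=\big(0,(h_q+h_{qq})(\cdot+t,0)\big),
\]
so \eqref{int} holds as before. Moreover $F'(h)v=(Lv,(1+\p_q)v(\cdot,0))$, with $L=E'(h)$ as in Section \ref{sec3}. The operator $1+\p_q:C^{2,\nu}(\R)\to C^{1,\nu}(\R)$ has the inverse $\varphi\mapsto\int_0^\infty e^{-\tau}\varphi(\cdot-\tau)\,d\tau$. Hence $F'(h)$ is invertible by Lemma \ref{dir}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dir}]
Follow the proof of Lemma \ref{lin} with $Bv=v(\cdot,0)$ and with $C^{2,\nu}(\R)$ as the space of boundary data. In Step 1 choose $\lambda,\Lambda$ so that $L\omega\le-1$ and $\omega(0)\ge1$, and take $K>\norm{L\chi}_0$. Then $Lz>0$ in $R$ and $z<0$ on both boundary lines, so again $z<0$. In Step 2 use the second estimate in (II), and keep the boundary operator fixed along the homotopy. In Step 3 replace $c'(0)=b$ by $c(0)=b$. This can be met because $\sinh\kappa(p-p_0)$, for $\kappa\ne0$, and $p-p_0$ do not vanish at $p=0$.
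\end{proof}

\end{document}
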